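\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\cX}{\mathcal X}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ds}{(-\Delta)^s}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title[The fractional Pohozaev identity for unbounded solutions]{The generalized fractional Pohozaev identity for unbounded solutions}
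\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the generalized Pohozaev identity for $\Ds u=f(u)$ from bounded to singular solutions, and we determine how much integrability it requires. If $|f'(t)|\le C(1+|t|^{p-2})$, the identity holds whenever $|\{|u|>t\}|=o(t^{-q_*})$, where $q_*=\min\{p+\frac{p-2}{2s},\frac{N(p-2)}{2s}\}$. This exponent is optimal for every supercritical $p$ and in every bounded $C^{1,1}$ open set: for a suitable $f$ we construct a finite energy solution which lies in $L^q$ for all $q<q_*$ and violates the identity.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $s\in(0,1)$, $N>2s$, and $\Omega\subset\R^N$ is bounded and open, with $C^{1,1}$ boundary and outer unit normal $\nu$. We study the problem
\begin{equation}\label{problem}
\Ds u=f(u)\quad\text{in }\Omega,\qquad u=0\quad\text{in }\R^N\setminus\Omega,
\end{equation}
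where $f:\R\to\R$ is locally Lipschitz, and we put $F(t)=\int_0^tf$. Let $\cH^s_0(\Omega)$ be the space of functions in $H^s(\R^N)$ vanishing outside $\Omega$, and let
\[
\cE(v,w)=\frac{c_{N,s}}2\iint_{\R^{2N}}\frac{(v(x)-v(y))(w(x)-w(y))}{|x-y|^{N+2s}}\,dxdy,\qquad c_{N,s}=\frac{s4^s\Gamma(\frac N2+s)}{\pi^{N/2}\Gamma(1-s)}.
\]
We call $u\in\cH^s_0(\Omega)$ a \emph{weak solution} of \eqref{problem} if $f(u)\in L^1(\Omega)$ and $\cE(u,v)=\int_\Omega f(u)v\,dx$ for all bounded $v\in\cH^s_0(\Omega)$. By truncation, every $v\in\cH^s_0(\Omega)$ with $f(u)v\in L^1(\Omega)$ is then admissible. We do not require $u$ to be bounded.

Set $\delta(x)=\dist(x,\R^N\setminus\Omega)$. For a bounded solution, $u/\delta^s$ has continuous boundary values $\psi_u$, see \cite{RS1}. Djitte, Fall and Weth \cite[Theorem 1.1]{DFW} showed that bounded solutions satisfy
\begin{equation}\label{poho}
\Gamma(1+s)^2\int_{\partial\Omega}\psi_u^2\,\cX\cdot\nu\,d\sigma=2\int_\Omega F(u)\dv\cX\,dx-\cE_\cX(u,u)
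\end{equation}
for every Lipschitz vector field $\cX:\R^N\to\R^N$. Here $\cE_\cX$ is obtained from $\cE$ by multiplying the integrand by
\[
\dv\cX(x)+\dv\cX(y)-(N+2s)\frac{(\cX(x)-\cX(y))\cdot(x-y)}{|x-y|^2}.
\]
The case $\cX(x)=x$ is the identity of Ros-Oton and Serra \cite{RS2}. There are versions for other linear operators \cite{RSV,Gr,DRSV}, for the Green function \cite{DI,CFR}, and for bounded solutions of fractional $p$-Laplace equations \cite{Or}. To our knowledge, the available identities for \eqref{problem} assume that $u$ is bounded or, as in \cite{Gr}, that it lies in a Sobolev type space of order greater than $s+\frac12$. If $f$ has at most critical growth, every weak solution is bounded. The identity is, however, mostly applied to supercritical problems, and there boundedness is a real restriction.

The purpose of this paper is to replace boundedness by the right integrability condition. We first have to give a meaning to $\psi_u$, because we do not exclude singularities accumulating at $\partial\Omega$. Let $\Omega_\tau=\{x\in\Omega:\delta(x)<\tau\}$ and, for small $\tau$, let $\pi:\Omega_\tau\to\partial\Omega$ be the nearest point projection. We say that $\psi_u\in L^2(\partial\Omega)$ is the \emph{trace} of $u/\delta^s$ if
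\begin{equation}\label{trace}
\lim_{\tau\to0}\frac1\tau\int_{\Omega_\tau}\Big|\frac u{\delta^s}-\psi_u\circ\pi\Big|^2dx=0.
\end{equation}
Our first result places no restriction on the growth of $f$ or on the sign of $u$.

\begin{theorem}\label{main}
Let $L:[0,\infty)\to[1,\infty)$ be nondecreasing and such that $f$ is $L(t)$-Lipschitz on $[-t,t]$ for every $t$. Let $u$ be a weak solution of \eqref{problem} with
\begin{equation}\label{hyp}
\lim_{\lambda\to\infty}\lambda^{\frac1{2s}}\int_{\{L(|u|)\ge\lambda\}}L(|u|)\,u^2\,dx=0.
\end{equation}
Then $F(u)$ and $f(u)u$ are integrable, $u/\delta^s$ has a trace $\psi_u\in L^2(\partial\Omega)$, and \eqref{poho} holds for every Lipschitz vector field $\cX$.
\end{theorem}

Condition \eqref{hyp} is trivially satisfied if $u$ is bounded, so Theorem~\ref{main} contains \cite[Theorem 1.1]{DFW}. More generally, it holds if $u^2L(|u|)^{1+\frac1{2s}}\in L^1(\Omega)$. For $f(t)=e^t$, for instance, it suffices that $e^{|u|}\in L^q(\Omega)$ for some $q>1+\frac1{2s}$. For nonlinearities of power growth we define
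\[
q_*=\min\Big\{p+\frac{p-2}{2s},\ \frac{N(p-2)}{2s}\Big\},\qquad p>2 .
\]

\begin{corollary}\label{power}
Suppose that $|f'(t)|\le C(1+|t|^{p-2})$ for a.e.\ $t$. Then the conclusions of Theorem~\ref{main} hold for every weak solution with
\begin{equation}\label{little-o}
|\{|u|>t\}|=o(t^{-q_*})\qquad\text{as }t\to\infty,
\end{equation}
and in particular for every weak solution in $L^{q_*}(\Omega)$.
\end{corollary}

As a consequence, the nonexistence results of \cite{RS2,DFW} for supercritical powers extend to this class. The choice $\cX(x)=x$ below covers starshaped sets and all $p>\frac{2N}{N-2s}$.

\begin{corollary}\label{nonex}
Let $\cX$ be a Lipschitz vector field with $\cX\cdot\nu\ge0$ on $\partial\Omega$, $\dv\cX\ge c_1$ and $(\cX(x)-\cX(y))\cdot(x-y)\le c_2|x-y|^2$ for all $x,y$. Let $f(t)=|t|^{p-2}t$, where $p>2$ and $\frac{2c_2N}p<2c_1-(N+2s)c_2$. Then $u=0$ is the only weak solution of \eqref{problem} satisfying \eqref{little-o}.
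\end{corollary}

We have $q_*>p$ exactly when $p>\frac{2N}{N-2s}$. Since the right-hand side of \eqref{poho} makes sense for all $u\in\cH^s_0(\Omega)\cap L^p(\Omega)$, one may hope that finite energy is enough. Our second main result shows that this is false, and that $q_*$ cannot be lowered for any supercritical $p$, in any $\Omega$.

\begin{theorem}\label{sharp}
Let $p>\frac{2N}{N-2s}$. There exist $f\in C^\infty(\R)$ with $f(0)=0$ and $0\le f'(t)\le C|t|^{p-2}$, and a positive weak solution $u$ of \eqref{problem}, with the following properties.
\begin{itemize}
\item[(i)] $|\{u>t\}|=O(t^{-q_*}(\log t)^A)$ as $t\to\infty$ for some $A\ge0$, so that $u\in L^q(\Omega)$ for all $q<q_*$. If $p(N-1-2s)<2(N-1)$, this holds with $A=0$.
\item[(ii)] $u/\delta^s$ extends continuously to $\partial\Omega$, and $\int_{\partial\Omega}\psi_u^2\,\nu\,d\sigma\ne0$.
\end{itemize}
In particular, \eqref{poho} fails for a constant vector field, and it fails for $\cX(x)=x-x_0$ unless $x_0$ lies in a certain hyperplane.
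\end{theorem}

\begin{remark}
(i) If $p(N-1-2s)<2(N-1)$, even replacing $o$ by $O$ in \eqref{little-o} makes Corollary~\ref{power} false. For the remaining $p$ the exponent $q_*$ is optimal, but we do not know whether the logarithm in Theorem~\ref{sharp} can be removed.

(ii) If $p(N-1-2s)>2(N-1)$, unbounded solutions satisfying \eqref{little-o} do exist, see Remark~\ref{example}.

(iii) The function $f$ in Theorem~\ref{sharp} is not a pure power, and we make no optimality claim for Corollary~\ref{nonex}.
\end{remark}

Let us comment on the proofs. For Theorem~\ref{main} we compare $u$ with its composition with the flow of $\cX$. Ortega \cite{Or} uses this comparison to derive the identity for bounded solutions. It is related to the dilation argument in \cite{RS2} and to the difference quotient method of Savar\'e \cite{Sa}, see also \cite{BN}. Two new points arise for unbounded solutions. The Taylor remainder of $F$ has to be negligible, which we show by a dyadic decomposition according to the size of $L(|u|)$. Moreover, $(u/\delta^s)^2$ must not concentrate at $\partial\Omega$. Uniform $L^2$ bounds for such quotients in linear problems appear in \cite{CFR}, but we need strong convergence. The constant $\Gamma(1+s)^2$ is then taken from \cite{DFW}. The form of \eqref{hyp} resembles the critical condition for energy conservation in the Euler equations \cite{CCFS}.

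The closest predecessor of Theorem~\ref{sharp} known to us is due to R\'eba\"\i\ \cite{Re}. For $\frac{2N}{N-2}<p<\frac{2(N-1)}{N-3}$, that paper gives solutions of $-\Delta u=\lambda(1+u)^{p-1}$ in a ball with a prescribed singular point near the centre. This is the local analogue of the range in which we obtain $A=0$ with a single singular point. For larger $p$ our solution is singular on a Cantor set. It is built from a tree of bubbles by a Lyapunov--Schmidt reduction, in which the force acting on each bubble is balanced by shifting its children.

Section~\ref{sec:identity} contains the proofs of Theorem~\ref{main} and its corollaries. Theorem~\ref{sharp} is proved in Section~\ref{sec:sharp}.

\section{Proof of the identity for unbounded solutions}\label{sec:identity}

We write $[w]^2=\cE(w,w)$, and $\|\cdot\|_{q,\tau}$ is the norm of $L^q(\Omega_\tau,dx/\tau)$. In normal coordinates one sees that $\|\psi\circ\pi\|_{q,\tau}=(1+O(\tau))\|\psi\|_{L^q(\partial\Omega)}$. We also use the elementary bound
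\begin{equation}\label{layer}
|\{\dist(\cdot,\partial\Omega)<\tau\}\cap B_r(x)|\le C\tau r^{N-1}\qquad\text{for }x\in\R^N,\ \tau,r>0.
\end{equation}
Let $I=(-\Delta)^{-s}$ be the Riesz potential on $\R^N$, and let $G$ denote both the Green function and the Green operator of $\Ds$ in $\Omega$. We need three known facts. First, $G$ is bounded by the kernel of $I$, and by \cite[Corollary 1.2]{CKS}
\begin{equation}\label{green}
G(x,y)\asymp|x-y|^{2s-N}\min\Big\{1,\frac{\delta(x)^s\delta(y)^s}{|x-y|^{2s}}\Big\}.
\end{equation}
Second, for $h\in L^\infty(\Omega)$ the weak solution $w=Gh$ of $\Ds w=h$ belongs to $C^s(\R^N)$, see \cite{RS1}. For $\alpha\in(0,s)$, $z\in\partial\Omega$ and $0<r\le\operatorname{diam}\Omega$, the rescaled form of \cite[Theorem 1.2]{RS3} reads
\begin{equation}\label{holder}
\|w/\delta^s\|_{L^\infty(\Omega)}+r^\alpha[w/\delta^s]_{C^\alpha(\overline\Omega\cap B_r(z))}\le C\big(r^s\|h\|_\infty+r^{-s}\|w\|_\infty\big).
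\end{equation}
Testing \eqref{problem} with such $w$ shows that $u=Gf(u)$ for every weak solution. Third, if $h\in C_c^\infty(\Omega)$ and $\varphi=Gh$, then $|\nabla\varphi|\le C\delta^{s-1}$ by \cite{RS1}, and by \cite[Theorem 1.2]{DFW}
\begin{equation}\label{linear}
\Gamma(1+s)^2\int_{\partial\Omega}\psi_\varphi^2\,\cX\cdot\nu\,d\sigma=-2\int_\Omega h\,\cX\cdot\nabla\varphi\,dx-\cE_\cX(\varphi,\varphi).
\end{equation}

We begin with a linear trace estimate. Fix $\gamma$ with $\max\{0,2s-1\}<\gamma<s$.

\begin{lemma}\label{lintrace}
The map $h\mapsto\psi_{Gh}$ extends from $L^\infty(\Omega)$ to a bounded operator $\Psi:L^1(\Omega,\delta^{s-1}dx)\to L^1(\partial\Omega)$. For small $\tau$, the function $Sh=\delta^{-s}Gh-(\Psi h)\circ\pi$ satisfies
\begin{equation}\label{S}
\|Sh\|_{1,\tau}\le C\int_\Omega|h|\delta^{s-1}dx,\qquad\|Sh\|_{2,\tau}^2\le C\tau^\gamma\int_\Omega h^2\delta^{2s-\gamma-1}dx.
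\end{equation}
Moreover, $\Psi(C_c^\infty(\Omega))$ is dense in $L^2(\partial\Omega)$.
\end{lemma}

\begin{proof}
We have $\int_{\Omega_\tau}\delta(x)^{-s}G(x,y)\,dx\le C\tau\delta(y)^{s-1}$. Indeed, where $|x-y|\ge\delta(y)/2$ the integrand is at most $C\delta(y)^s|x-y|^{-N}$, and \eqref{layer} applies. The remaining region is empty unless $\delta(y)<2\tau$, and it contributes at most $C\delta(y)^s$. Hence $\|\delta^{-s}Gh\|_{1,\tau}\le C\int|h|\delta^{s-1}$. Letting $\tau\to0$ for bounded $h$ we obtain the bound for $\Psi$, and then the first estimate in \eqref{S}.

Similarly, $\int_{\Omega_r}G(x,y)\,dy\le Cr^{2s}$, since $G(x,y)\le Cr^s|x-y|^{s-N}$ if $y\in\Omega_r$ and $|x-y|\ge r$. Let $|h|\le\delta^{\gamma-s}$ and put $h_r=h1_{\{r/2\le\delta<r\}}$ for dyadic $r$. Then $\|Gh_r\|_\infty\le Cr^{\gamma+s}$, and \eqref{holder} with $\alpha\in(\gamma,s)$ gives $|Sh_r|\le Cr^\gamma\min\{1,(\tau/r)^\alpha\}$ in $\Omega_\tau$. Summing over $r$, we get $\|Sh\|_{\infty,\tau}\le C\tau^\gamma$. The second estimate in \eqref{S} now follows from the Riesz--Thorin theorem, applied to $k\mapsto S(\delta^{\gamma-s}k)$ and the measure $\delta^{\gamma-1}dx$.

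Finally, let $\phi=G1$ and $\chi\in C_c^\infty(\R^N)$. Since $\phi\in C^s(\R^N)$, the product rule for $\Ds$ shows that $\chi\phi=Gh$ with $h$ bounded. Choose uniformly bounded $h_k\in C_c^\infty(\Omega)$ with $h_k\to h$ a.e. Then $\Psi h_k$ is bounded in $L^\infty$ and tends to $\chi\psi_\phi$ in $L^1$, hence in $L^2$. As $\psi_\phi\ge c>0$ by \eqref{green}, the density follows.
\end{proof}

From now on $u$ is as in Theorem~\ref{main}. We put
\[
V=L(|u|),\qquad\ell=V^{-\frac1{2s}}\in(0,1],\qquad a(r)=\frac1r\int_{\{\ell\le r\}}Vu^2\,dx.
\]
By \eqref{hyp} we have $Vu^2\in L^1$, the function $a$ is bounded, and $a(r)\to0$ as $r\to0$. Since $|f(u)|\le|f(0)|+V|u|$ and $|F(u)|\le|f(0)u|+Vu^2$, both $f(u)u$ and $F(u)$ are integrable. We shall repeatedly use that, among finitely many points, one at which $|u|$ is largest also has the largest $V$ and the smallest $\ell$.

In the next three lemmas, $\cX\in C_c^\infty(\R^N,\R^N)$ satisfies $\cX\cdot\nu>0$ on $\partial\Omega$, and $\cP$ is the right-hand side of \eqref{poho}. Let $\Phi_\tau$ be the flow of $\cX$, and write
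\[
w^\tau=w\circ\Phi_\tau,\qquad D_\tau w=w^\tau-w.
\]
Since $\cX$ points strictly outward, there is $c>0$ such that
\begin{equation}\label{out}
\Phi_\tau(x)\notin\Omega\qquad\text{if }0<\tau\le2\text{ and }\delta(x)<c\tau.
\end{equation}
In particular $w^\tau\in\cH^s_0(\Omega)$ if $w\in\cH^s_0(\Omega)$ and $\tau>0$. For $v,w\in H^s(\R^N)$ and $|\tau|\le2$ we have
\begin{equation}\label{flow}
\cE(v^\tau,w^\tau)=\cE(v,w)-\tau\cE_\cX(v,w)+O(\tau^2)[v][w],\qquad\|D_\tau w\|_2\le C|\tau|^s[w].
\end{equation}
The first formula follows by changing variables and expanding the kernel. For the second, average $|D_\tau w(x)|^2\le2|w(\Phi_\tau x)-w(y)|^2+2|w(x)-w(y)|^2$ over $y\in B_{|\tau|}(x)$ and integrate in $x$.

\begin{lemma}\label{increments}
Let $R(\tau)=\int\max\{V,V^\tau\}|D_\tau u|^2dx$. Then $R(\tau)=o(\tau)$ and $\tau^{-1}[D_\tau u]^2\to\cP$ as $\tau\to0^+$. Moreover,
\begin{equation}\label{layerL2}
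\int_{\Omega_\tau}u^2\,dx\le C\tau^{1+2s}\quad\text{and}\quad\|u/\delta^s\|_{2,\tau}\le C\qquad\text{for all }\tau>0.
\end{equation}
\end{lemma}

\begin{proof}
Let $0<\tau\le1$. As $V|uu^\tau|\le Vu^2+(Vu^2)^\tau$, we may test \eqref{problem} with $D_\tau u$, and so
\[
[D_\tau u]^2=[u^\tau]^2-[u]^2-2\int_\Omega f(u)D_\tau u\,dx.
\]
We have $|F(u^\tau)-F(u)-f(u)D_\tau u|\le\frac12\max\{V,V^\tau\}|D_\tau u|^2$ and $\int(F(u^\tau)-F(u))=-\tau\int F(u)\dv\cX+O(\tau^2)$. Together with \eqref{flow}, this gives
\begin{equation}\label{energy}
\big|[D_\tau u]^2-\tau\cP\big|\le R(\tau)+C\tau^2.
\end{equation}

We now bound $R(\tau)$ in terms of the finite quantity $B(\tau)=1+\sup_{\tau\le r\le1}r^{-1}[D_ru]^2$. Put $r_k=2^k\tau$ and $E_k=\{\min\{\ell,\ell^\tau\}\le r_k\}$ for $k\ge0$. Let $m$ be the first index with $r_m\ge1$, so that $E_m=\R^N$, and let $k\le m$. With $y_k=|u|1_{\{\ell\le r_k\}}$ we have $|D_{r_k}u|\le2(y_k+y_k^\tau+y_k^{r_k})$ on $E_k$, and $\|y_k\|_2^2\le r_k^{1+2s}a(r_k)$. Thus
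\[
\|D_{r_k}u\|_{L^2(E_k)}\le Cr_k^{s+\frac12}.
\]
By \eqref{flow}, second differences satisfy $\|D_{r_i}^2u\|_2\le CB(\tau)^{1/2}r_i^{s+1/2}$ for $i<m$. The relation $D_{2r}=2D_r+D_r^2$ yields
\[
\frac{D_\tau u}\tau=\frac{D_{r_k}u}{r_k}-\sum_{i<k}\frac{D_{r_i}^2u}{2r_i},
\]
and therefore
\[
\|D_\tau u\|_{L^2(E_k)}^2\le CB(\tau)\,\tau^{1+2s}(k+1)^2\,2^{k\max\{2s-1,0\}}.
\]
Fix $K\in\mathbb N$. On $E_K$ the integrand of $R(\tau)$ is at most $4(z+z^\tau)$, where $z=Vu^21_{\{\ell\le r_K\}}$. On $E_k\setminus E_{k-1}$ we have $\max\{V,V^\tau\}\le r_{k-1}^{-2s}$. Summing over $K<k\le m$, we find
\begin{equation}\label{absorb}
\frac{R(\tau)}\tau\le C2^Ka(2^K\tau)+\eps_KB(\tau),\qquad\eps_K=C\sum_{k>K}(k+1)^22^{-k\min\{2s,1\}}.
\end{equation}
Since $B$ is nonincreasing, \eqref{energy} and \eqref{absorb}, applied at every $r\in[\tau,1]$, give $B(\tau)\le C_K+\eps_KB(\tau)$. Choosing $K$ large, we see that $B$ is bounded. Letting first $\tau\to0$ and then $K\to\infty$ in \eqref{absorb}, we get $R(\tau)=o(\tau)$, and \eqref{energy} gives the limit.

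By \eqref{out}, $u=D_\tau^2u$ in $\Omega_{c\tau}$. This proves the first bound in \eqref{layerL2}, and the second follows by summation over dyadic layers.
\end{proof}

\begin{lemma}\label{strongtrace}
The function $b(\tau)=\tau^{-1}\int_{\Omega_\tau}Vu^2dx$ tends to $0$ as $\tau\to0$, and $f(u)\delta^{s-1}\in L^1(\Omega)$. Moreover, $\psi_u:=\Psi f(u)$ belongs to $L^2(\partial\Omega)$ and satisfies \eqref{trace}.
\end{lemma}

\begin{proof}
Splitting according to whether $\ell\le K\tau$ and using \eqref{layerL2}, we get $b(\tau)\le Ka(K\tau)+CK^{-2s}$ for every $K\ge1$. Hence $b(\tau)\to0$, and $Vu^2\delta^{s-1}$ is integrable. Since $|f(u)|\le C+Vu^2$, so is $f(u)\delta^{s-1}$. By \eqref{S} and the density of bounded functions, $\|Sf(u)\|_{1,\tau}\to0$. In other words, the functions $(z,t)\mapsto(u/\delta^s)(z-\tau t\nu(z))$ converge to $\psi_u(z)$ in $L^1(\partial\Omega\times(0,1))$. Fatou's lemma and \eqref{layerL2} give $\psi_u\in L^2(\partial\Omega)$.

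To prove \eqref{trace}, fix $K\ge1$, let $r=K\tau$ be small, and write $Sf(u)=e_1+e_2$ with
\[
e_1=S\big(f(u)1_{\{\ell\le r\}}\big),\qquad e_2=S\big(f(u)1_{\{\ell>r\}}\big).
\]
On $\{\ell>r\}$ we distinguish the cases $\delta\le\ell$ and $\delta>\ell$. Since $2s-\gamma-1<0$,
\[
\int_{\{\ell>r\}}V^2u^2\delta^{2s-\gamma-1}dx\le\int_\Omega\frac{u^2\delta^{2s-\gamma-1}}{\max\{\delta,r\}^{4s}}\,dx+\int_{\{\ell>r\}}Vu^2\ell^{-\gamma-1}dx\le Cr^{-\gamma}.
\]
In the last step we summed dyadically, in $\delta$ using \eqref{layerL2} and in $\ell$ using the boundedness of $a$. As $\delta^{2s-\gamma-1}$ is integrable, \eqref{S} gives
\begin{equation}\label{e2}
\|e_2\|_{2,\tau}^2\le C\tau^\gamma r^{-\gamma}=CK^{-\gamma}.
\end{equation}

Let $Y=\tau^{-s}|u-\delta^s\psi_u\circ\pi|$, so that $Y\le|e_1|+|e_2|$ in $\Omega_\tau$. We claim that
\begin{equation}\label{Y}
\limsup_{\tau\to0}\|Y\|_{2,\tau}^2\le CK^{-\gamma}.
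\end{equation}
If $L$ is bounded, then $e_1=0$ for small $r$ and \eqref{Y} follows from \eqref{e2}. Otherwise let $t=\inf\{t':L(t')\ge r^{-2s}\}$, which tends to infinity as $r\to0$, and let $H=t\tau^{-s}$. We have $|u|\ge t$ on $\{\ell\le r\}$ and $|u|\le t$ elsewhere. By \eqref{S} and summation over dyadic layers,
\[
H\|e_1\|_{1,\tau}\le C\tau^{-s}\int_{\{\ell\le r\}}Vu^2\delta^{s-1}dx\le CK^s\Big(a(r)+\sup_{r'\le r}b(r')\Big)\to0.
\]
On the other hand, $Y\le H+\tau^{-s}|u|1_{\{\ell\le r\}}+|\psi_u\circ\pi|$. Combining the two bounds for $Y$, we obtain
\[
Y\le|e_2|+\min\{|e_1|,2H\}+\tau^{-s}|u|1_{\{\ell\le r\}}+(|\psi_u\circ\pi|-H)_+.
\]
The squared norms $\|\cdot\|_{2,\tau}^2$ of the last three terms are at most $2H\|e_1\|_{1,\tau}$, $K^{1+2s}a(r)$ and $C\int_{\{|\psi_u|>H\}}\psi_u^2\,d\sigma$. All three tend to zero, which proves \eqref{Y}. As $K$ is arbitrary, $\|Y\|_{2,\tau}\to0$, and \eqref{trace} follows by summation over dyadic layers.
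\end{proof}

The last lemma shows that the energy of the increments is controlled by the trace.

\begin{lemma}\label{cacc}
Let $h\in C_c^\infty(\Omega)$, $\varphi=Gh$ and $w=u-\varphi$. Then
\[
\limsup_{\tau\to0^+}\tau^{-1}[D_\tau w]^2\le C\|\psi_u-\psi_\varphi\|_{L^2(\partial\Omega)}^2,
\]
with $C$ independent of $h$.
\end{lemma}

\begin{proof}
Put $g=f(u)-h$ and $\kappa=1+\|\cX\|_\infty$. Let $\xi:\R^N\to[0,1]$ be a $\tau^{-1}$-Lipschitz function which equals $1$ within distance $2\kappa\tau$ of $\partial\Omega$ and vanishes beyond distance $3\kappa\tau$.

\emph{The boundary layer.} Let $\chi$ be $\xi$ or $\xi^{-\tau}$. It is $C\tau^{-1}$-Lipschitz and supported within distance $4\kappa\tau$ of $\partial\Omega$. Testing the equation for $w$ with $\chi^2w$ gives
\begin{equation}\label{ims}
[\chi w]^2=\int_\Omega gw\chi^2dx+\frac{c_{N,s}}2\iint w(x)w(y)\frac{(\chi(x)-\chi(y))^2}{|x-y|^{N+2s}}\,dxdy.
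\end{equation}
Near $\partial\Omega$ we have $|gw|\le|f(0)u|+Vu^2+C_h|f(u)|\delta^s$. So the first term is $o(\tau)$ by \eqref{layerL2} and Lemma~\ref{strongtrace}. For the second term let $\omega=(\tau+\dist(\cdot,\partial\Omega))^s$. Then
\[
\int_{\R^N}\frac{\omega(y)}{\omega(x)}\frac{(\chi(x)-\chi(y))^2}{|x-y|^{N+2s}}\,dy\le\frac{C\tau^{1+s}}{(\tau+\delta(x))^{1+3s}}\qquad\text{for }x\in\Omega.
\]
If $\delta(x)\le8\kappa\tau$, this follows from $\omega(y)/\omega(x)\le(1+|x-y|/\tau)^s$. Otherwise only $y\in\supp\chi$ contribute, for which $\omega(y)\le C\tau^s$ and $|x-y|\ge\delta(x)/2$, and we use \eqref{layer}. Since $2|w(x)w(y)|\le w(x)^2\frac{\omega(y)}{\omega(x)}+w(y)^2\frac{\omega(x)}{\omega(y)}$, the second term in \eqref{ims} is at most $C\tau\sum_{i\ge0}2^{-is}\|w/\delta^s\|_{2,2^i\tau}^2$. The norms $\|w/\delta^s\|_{2,r}$ are bounded and tend to $\|\psi_u-\psi_\varphi\|_{L^2(\partial\Omega)}$ as $r\to0$. As $\xi D_\tau w=(\xi^{-\tau}w)^\tau-\xi w$, we conclude that
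\begin{equation}\label{bdry}
\limsup_{\tau\to0^+}\tau^{-1}[\xi D_\tau w]^2\le C\|\psi_u-\psi_\varphi\|_{L^2(\partial\Omega)}^2.
\end{equation}

\emph{The interior.} The function $\eta=(1-\xi)D_\tau w$ is supported in $\{\delta\ge2\kappa\tau\}$, so both $\eta$ and $\eta^{-\tau}$ are admissible test functions. Also $[\eta]\to0$, by \eqref{bdry} and because $[D_\tau w]\to0$. By \eqref{flow},
\[
\cE(D_\tau w,\eta)=\cE(w,\eta^{-\tau}-\eta)+o(\tau)=\int(g^\tau\det d\Phi_\tau-g)\eta\,dx+o(\tau).
\]
The last integral is at most $C\int|\eta D_\tau g|+C\tau\int|g\eta|$ in absolute value. Here $\int|g\eta|\to0$, because $\|D_\tau\varphi\|_\infty\to0$, $\|D_\tau u\|_1\to0$ and $\int V|uD_\tau u|\le CR(\tau)^{1/2}$. Furthermore, since $|\nabla\varphi|\le C_h\delta^{s-1}$,
\[
\int|\eta D_\tau g|\,dx\le R(\tau)+C_h\tau\|D_\tau w\|_1+C_h\tau\int_{\{\delta\ge2\kappa\tau\}}|D_\tau f(u)|\delta^{s-1}dx.
\]
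For fixed $r>0$, the part of the last integral over $\{\delta\ge r\}$ tends to zero because $f(u)\in L^1(\Omega)$. The remaining part is at most $C\int_{\Omega_{2r}}|f(u)|\delta^{s-1}$, which is small with $r$. Hence $\cE(D_\tau w,\eta)=o(\tau)$, and
\[
[D_\tau w]^2=\cE(D_\tau w,\xi D_\tau w)+o(\tau)\le\tfrac12[D_\tau w]^2+\tfrac12[\xi D_\tau w]^2+o(\tau).
\]
The lemma now follows from \eqref{bdry}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Only \eqref{poho} remains to be shown. First let $\cX$ be as above, and let $\varphi=Gh$ with $h\in C_c^\infty(\Omega)$. Since $[D_\tau\varphi]^2=[\varphi^\tau]^2-[\varphi]^2-2\int hD_\tau\varphi$, it follows from \eqref{flow} and \eqref{linear} that $\tau^{-1}[D_\tau\varphi]^2$ tends to the left-hand side of \eqref{linear}. By the triangle inequality and Lemmas~\ref{increments} and~\ref{cacc},
\[
\Big|\cP^{1/2}-\Gamma(1+s)\Big(\int_{\partial\Omega}\psi_\varphi^2\,\cX\cdot\nu\,d\sigma\Big)^{1/2}\Big|\le C\|\psi_u-\psi_\varphi\|_{L^2(\partial\Omega)}.
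\]
By Lemma~\ref{lintrace} we may let $\psi_\varphi\to\psi_u$ in $L^2(\partial\Omega)$, and \eqref{poho} follows.

The identity is linear in $\cX$, and every field in $C_c^\infty(\R^N,\R^N)$ is a difference of two strictly outward ones. Finally, a Lipschitz field is a locally uniform limit of fields in $C_c^\infty$ whose derivatives are uniformly bounded and converge a.e. We conclude by dominated convergence.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{power}]
Take $L(t)=C(1+t^{p-2})$ and $q_1=p+\frac{p-2}{2s}$. Then \eqref{hyp} says that $\int_{\{|u|\ge t\}}|u|^p=o(t^{p-q_1})$, which follows from $|\{|u|>t\}|=o(t^{-q_1})$. This settles the case $q_*=q_1$.

If $q_*=\frac{N(p-2)}{2s}$, we argue as in \cite{BK}. By \eqref{little-o}, $V_k=V1_{\{|u|>k\}}$ tends to zero in the Lorentz space $L^{N/2s,\infty}$. Let $q=\max\{q_1,\frac{2N}{N-2s}\}$. By the H\"older and convolution inequalities in Lorentz spaces \cite{ON}, for large $k$ the operator $Tw=I(V_kw)$ has norm at most $\frac12$ on both $L^{2N/(N-2s)}(\R^N)$ and $L^q(\R^N)$. Iterating $|u|\le C_kI1_\Omega+T|u|$ in the first space gives $|u|\le C_k\sum_{i\ge0}T^iI1_\Omega\in L^q$. Thus $u\in L^{q_1}(\Omega)$, and \eqref{hyp} holds again.
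\end{proof}

\begin{proof}[Proof of Corollary~\ref{nonex}]
We follow \cite{DFW}. The assumptions give $\dv\cX\le c_2N$ and $\cE_\cX(u,u)\ge(2c_1-(N+2s)c_2)[u]^2$. Moreover $[u]^2=\int|u|^p$. Hence \eqref{poho} implies $0\le\big(\frac{2c_2N}p-2c_1+(N+2s)c_2\big)\int|u|^p$, and so $u=0$.
\end{proof}

\section{Optimality of the integrability condition}\label{sec:sharp}

In this section we prove Theorem~\ref{sharp}. Radial functions are identified with their profiles. We first construct a nondegenerate bubble, by a perturbation argument of the kind used to prove generic simplicity of eigenvalues \cite{Uh}.

\begin{lemma}\label{bubble}
There are a radial $g_0\in C_c^\infty(\R^N)$ and a smooth nondecreasing $f_0:\R\to[0,1]$ such that $W=Ig_0$ has the following properties.
\begin{itemize}
\item[(i)] $W'(r)<0$ for $r>0$, and $g_0=f_0(W)$.
\item[(ii)] $f_0=0$ on $(-\infty,W(6)]$ and $f_0=1$ on $[W(5),\infty)$.
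\item[(iii)] With $Q=f_0'(W)$, the continuous solutions of $\phi=I(Q\phi)$ are the linear combinations of $\partial_1W,\dots,\partial_NW$.
\end{itemize}
\end{lemma}

\begin{proof}
We choose $Q$ first. Call $Q\ge0$ admissible if it is smooth and radial with $\{Q>0\}=\{5<|y|<6\}$. The operator $T_Q\phi=I(Q\phi)$ is compact and self-adjoint on $L^2(Q\,dy)$, and its eigenfunctions with nonzero eigenvalue extend smoothly to $\R^N$ by means of the equation. Its top eigenvalue is simple, with a positive eigenfunction.

On functions which are odd in $y_1$, $T_Q$ acts through a positive kernel on $\{y_1>0\}$. By the Perron--Frobenius theorem, its top eigenvalue $\lambda(Q)$ in this class is simple there, and it is the only one with an eigenfunction which is nonnegative on $\{y_1>0\}$. The functions $\omega(|y|)y_1/|y|$ form an invariant subspace, and on it the Rayleigh quotient is maximized by some $\omega\ge0$. Hence the functions $\phi_i=\omega(|y|)y_i/|y|$ are eigenfunctions for $\lambda(Q)$, and $\omega>0$ on $(0,\infty)$. If an eigenfunction $Z$ for $\lambda(Q)$ is orthogonal to all $\phi_i$, then its odd part with respect to each hyperplane through $0$ vanishes. So $Z$ is radial.

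Now choose an admissible $Q$ for which the multiplicity of $\lambda(Q)$ in $L^2(Q\,dy)$ is minimal, and suppose that such a $Z\ne0$ exists. Let $b$ be smooth and radial, and let $Q_\eps=(1+\eps b)Q$. Then $T_{Q_\eps}$ is similar to the analytic self-adjoint family $\sqrt{1+\eps b}\,T_Q\sqrt{1+\eps b}$. Since $\lambda(Q_\eps)\to\lambda(Q)$, minimality shows that the eigenvalue does not split for small $\eps$. By first order perturbation theory \cite[Chapter VII]{Ka}, the quotient $\int bQ\phi^2/\int Q\phi^2$ is then the same for all eigenfunctions $\phi$ for $\lambda(Q)$. Comparing $Z$ with $\phi_1$ for all $b$, we find that $Z^2$ is a positive multiple of $\omega^2$ on $(5,6)$. Thus $Z$ has a sign there, which contradicts its orthogonality to the top eigenfunction. Hence the $\phi_i$ span the eigenspace.

Multiply $Q$ and $\omega$ by constants so that $\lambda(Q)=1$ and $\int_0^\infty Q\omega\,dr=1$, and set $g_0(r)=\int_r^\infty Q\omega$. Then $\partial_iW=I\partial_ig_0=-\phi_i$, so $W'=-\omega$. Define $f_0$ by $f_0(W(r))=g_0(r)$ and extend it by $0$ and $1$. Then $f_0'(W)=Q$, and (i)--(iii) hold.
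\end{proof}

Next we place the bubble in a small external potential $h$. Let $\cA=\{4\le|y|\le7\}$ and $m_0=\int g_0$.

\begin{lemma}\label{reduction}
On a neighbourhood of $0$ in $C(\cA)$ there are continuous maps $h\mapsto\gamma(h)\in L^\infty(\R^N)$ and $h\mapsto c(h)\in\R^N$ such that $\gamma(h)=1$ in $B_4$, $\gamma(h)=0$ outside $\overline B_7$, $\|\gamma(h)-g_0\|_\infty\le C\|h\|_\infty$ and
\begin{equation}\label{node}
\gamma(h)=f_0\big(I\gamma(h)+h+c(h)\cdot y\big)\qquad\text{on }\cA.
\end{equation}
If $h$ is even, then $\gamma(h)$ is even and $c(h)=0$. For every small constant $b$,
\begin{equation}\label{force}
\Big|m_0\,c(h)-\int_\cA h\nabla g_0\,dy\Big|\le C(\|h\|_\infty+|b|)\|h-b\|_\infty.
\end{equation}
\end{lemma}

\begin{proof}
For $\phi\in C(\cA)$ let $\gamma_\phi=1_{B_4}+f_0(W+\phi)1_\cA$, so that $\gamma_0=g_0$. We solve
\[
W+\phi-I\gamma_\phi-c\cdot y=h\ \text{ on }\cA,\qquad\int_\cA\phi\nabla g_0\,dy=0
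\]
for $(\phi,c)\in C(\cA)\times\R^N$. The left-hand sides define a smooth map which vanishes at $(0,0)$. Its derivative there,
\[
(\phi,c)\mapsto\Big(\phi-I(Q\phi)-c\cdot y,\ \int\phi\nabla g_0\Big),
\]
is Fredholm of index zero. Since $\nabla g_0=Q\nabla W$ and $I\nabla g_0=\nabla W$, we have
\begin{equation}\label{pairing}
\int\big(\phi-I(Q\phi)-c\cdot y\big)\nabla g_0\,dy=m_0\,c.
\end{equation}
So an element of the kernel has $c=0$, and then $\phi=0$ by Lemma~\ref{bubble}(iii). The inverse function theorem gives smooth maps $\phi(h)$ and $c(h)$, and we put $\gamma(h)=\gamma_{\phi(h)}$. The statement on even $h$ follows from uniqueness. By \eqref{pairing}, $m_0\,dc(0)k=\int k\nabla g_0$. Since $c(b)=0$, integrating $dc$ along the segment from $b$ to $h$ gives \eqref{force}.
\end{proof}

\subsection*{The parameters}
Put
\[
n=N-2s,\qquad\beta=\frac{2s}{p-2},\qquad d=n-2\beta-1,\qquad\theta=\frac{\min\{1,\beta\}}{N+1}.
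\]
As $p$ is supercritical, $-1<d<N-1$. Moreover $\beta q_*=N-\max\{d,0\}$, and $d<0$ if and only if $p(N-1-2s)<2(N-1)$. Let $\lambda_*=\max_{[0,2]}|W'|$, and let $J$ be a large number. We choose ratios $\rho_j$ for $j\ge1$, integers $M_j\ge1$ for $j\ge2$, and numbers $\lambda_j\in[\lambda_*/2,\lambda_*]$ for $j\ge0$, such that $\mu_j:=M_j\rho_j^{n-\beta}=M_j\rho_j^{d+\beta+1}$ satisfies
\begin{equation}\label{balance}
\mu_{j+1}\lambda_j\ge(1+\rho_j^{\theta/2})\rho_j^{\beta+1}\lambda_{j-1}\qquad\text{for }j\ge1.
\end{equation}

If $d<0$, we take $\rho_j=1/J$, $M_j=1$ and $\lambda_j=\lambda_*$.

If $d\ge0$, we take $\rho_j=(j+J)^{-4/\theta}$ and $\lambda_0=\lambda_*$. Inductively, $M_{j+1}$ is the least positive integer for which the number $\lambda_j$ defined by equality in \eqref{balance} is at most $\lambda_*$. Then $\lambda_j\ge\lambda_*/2$: this follows from minimality if $M_{j+1}\ge2$, and from $\lambda_j\ge\lambda_{j-1}$ if $M_{j+1}=1$. In particular $\mu_j\le C\rho_j^{\beta+1}$ and $M_j\le C\rho_j^{-d}$ when $d\ge0$.

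In both cases we have, for large $J$,
\begin{equation}\label{sizes}
\rho_{j+1}\le\rho_j\le2\rho_{j+1},\qquad\tfrac12\rho_j^{\beta+1}\le\mu_{j+1}\le C\rho_j^\beta.
\end{equation}
Let $r_j=\rho_1\cdots\rho_j$, and let $R_j\in(0,2]$ be the smallest radius with $|W'(R_j)|=\lambda_j$. For $j\ge2$, choose points $z^j_1,\dots,z^j_{M_j}\in B_{\rho_j^\theta}$ with mutual distances at least $\Delta_j=c_N\rho_j^\theta M_j^{-1/N}$. Since $\theta+\max\{d,0\}/N<1$, we have $\Delta_j\ge100\rho_j$ for large $J$.

Finally, we fix a point $x_*\in\Omega$, to be specified later. Until $J$ is fixed, constants may depend on $x_*$, but not on $J$, on $j$ or on the configuration introduced next.

\subsection*{The tree}
Consider the tree whose first generation $\cT_1$ consists of the root, and in which each node of generation $\cT_j$ has $M_{j+1}$ children. A \emph{configuration} assigns to every $a\in\cT_j$, $j\ge1$, a pair
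\[
(h_a,\xi_a)\in\cK_j\times\overline B_{R_j},\qquad\cK_j=\{h\in C(\cA):\|h\|_\infty+\Lip(h)\le\rho_j^\theta\}.
\]
Each $\cK_j$ is compact in $C(\cA)$, so the configurations form a compact convex set in the product topology.

A configuration determines centres $x_a$. The root has centre $x_*$, and the $i$-th child of $a\in\cT_j$ has centre $x_a+r_j(\xi_a+z_i^{j+1})$. The balls $B^a=\overline B_{7r_j}(x_a)$, $a\in\cT_j$, are disjoint, and each lies in the ball of its parent and in $B_{\delta(x_*)/2}(x_*)$. We define
\[
\gamma_a=\gamma(h_a),\qquad g_a(x)=r_j^{-\beta-2s}\gamma_a\Big(\frac{x-x_a}{r_j}\Big),\qquad g=\sum_ag_a,\qquad u=Gg.
\]
By \eqref{sizes}, the series converges in $L^1$, uniformly over all configurations. Let $\hat g_a$ be the sum of $g_a$ and of $g_b$ over all descendants $b$ of $a$. In the variable $y=(x-x_a)/r_j$ we can then write
\begin{equation}\label{decomp}
U_a(y):=r_j^\beta u(x)=I\gamma_a(y)+I\zeta_a(y)+e_a(y),
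\end{equation}
where $\zeta_a(y)=r_j^{\beta+2s}(\hat g_a-g_a)(x)\ge0$ and $e_a(y)=r_j^\beta(u-I\hat g_a)(x)$. By construction and Lemma~\ref{reduction},
\begin{equation}\label{desc}
\supp\zeta_a\subset B_{C\rho_j^\theta}(\xi_a)\subset B_3,\qquad\int\zeta_a\,dy=m_0\mu_{j+1}\big(1+O(\rho_j^\theta)\big).
\end{equation}

\begin{lemma}\label{background}
If $J$ is large, then for every configuration and every $a\in\cT_j$,
\begin{equation}\label{ext}
|e_a|\le C\rho_j^\beta\quad\text{and}\quad|\nabla e_a|\le\rho_j^{\beta+1}(\lambda_{j-1}+C\rho_j^\theta)\qquad\text{in }\overline B_7.
\end{equation}
Moreover, $r_j^\beta u\le W(6)$ outside $\bigcup_{a\in\cT_j}B^a$.
\end{lemma}

\begin{proof}
For $b\in\cT_i$, $i\ge2$, with parent $b'$, let $P_b=I(\hat g_{b'}-\hat g_b)$. We claim that
\begin{align}
0\le P_b(x)&\le Cr_{i-1}^{-\beta}&&\text{if no child of $b'$ has its centre closer to $x$ than $x_b$,}\label{P1}\\
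|\nabla P_b(x)|&\le r_{i-1}^{-\beta-1}(\lambda_{i-1}+C\rho_i^\theta)&&\text{if }x\in B^b.\label{P2}
\end{align}
Note that points of $B^b$ satisfy the condition in \eqref{P1}. We work in the rescaled variables of $b'$. The parent contributes $I\gamma_{b'}$, which is bounded. As $\gamma_{b'}-g_0$ is $O(\rho_i^\theta)$ and vanishes in $B_4$, we have $\nabla I\gamma_{b'}=\nabla W(\xi_{b'})+O(\rho_i^\theta)$ on the rescaled ball $B^b$. Also $|\nabla W(\xi_{b'})|\le\lambda_{i-1}$, by the choice of $R_{i-1}$.

Siblings of $b$ exist only if $d\ge0$. Each of them, together with its descendants, has mass at most $C\rho_i^{n-\beta}$ and lies in a ball of radius $7\rho_i$. If we order the siblings by their distance from $b$, the $l$-th of these balls has distance at least $c\Delta_il^{1/N}$ from the point under consideration. Their total potential is therefore at most
\[
C\rho_i^{n-\beta}\Delta_i^{-n}M_i^{1-n/N}\le C\mu_i\rho_i^{-\theta n}\le C\rho_i^{\beta+1-\theta n}\le C\rho_i^{1+\theta}.
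\]
All these distances exceed $\rho_i$, so the gradient of this potential is $O(\rho_i^\theta)$. This proves \eqref{P1} and \eqref{P2}.

Let $a_1,\dots,a_j=a$ be the path from the root to $a$. Then $u-I\hat g_a=(Gg-Ig)+\sum_{i=2}^jP_{a_i}$. The regular part of $G$ and its gradient are bounded on compact subsets of $\Omega\times\Omega$. So $Gg-Ig$ and its gradient are $O(\|g\|_1)=O(\rho_1^{n-\beta})$ on $B^a$. Since $n-\beta>\beta>\theta$, this gives \eqref{ext} for $j=1$. For $j\ge2$ we sum \eqref{P1} and \eqref{P2}. In the gradient bound, all terms other than $P_a$ add up to $O(\rho_{j-1}^{\beta+1}r_{j-1}^{-\beta-1})$, and \eqref{ext} follows.

Finally, let $x\notin\bigcup_{a\in\cT_j}B^a$. Starting from the root, pass at each step to a child whose centre is closest to $x$, until some $a\in\cT_j$ is reached. Using $u\le Ig$, \eqref{P1} and \eqref{desc}, we obtain with $y=(x-x_a)/r_j\notin\overline B_7$ that
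\[
r_j^\beta u(x)\le I\gamma_a(y)+I\zeta_a(y)+C\rho_j^\beta\le W(7)+C\rho_j^\theta\le W(6).\qedhere
\]
\end{proof}

\begin{lemma}\label{fixed}
If $J$ is large, there is a configuration such that $h_a=(I\zeta_a+e_a)|_\cA$ and $c(h_a)=0$ for every node $a$.
\end{lemma}

\begin{proof}
For $a\in\cT_j$ let $\tilde h_a=(I\zeta_a+e_a)|_\cA$. By \eqref{sizes}, \eqref{desc} and \eqref{ext}, $\|\tilde h_a\|_\infty+\Lip(\tilde h_a)\le C\rho_j^\beta$. Hence $\tilde h_a\in\cK_j$ for large $J$. Let $\Pi_j$ be the nearest point projection onto $\overline B_{R_j}$, and consider the map
\[
(h_a,\xi_a)_a\mapsto\big(\tilde h_a,\ \Pi_j(\xi_a+c(h_a))\big)_a
\]
of the set of configurations into itself. It is continuous. Indeed, $g$ and hence $u$ depend continuously on the configuration in $L^1$. So does $\tilde h_a=(U_a-I\gamma_a)|_\cA$, and on the compact set $\cK_j$ the $L^1$ topology agrees with the uniform one. By the Schauder--Tychonoff theorem there is a fixed point.

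Suppose that $c(h_a)\ne0$ at this fixed point for some $a\in\cT_j$. Then $|\xi_a|=R_j$, and $c(h_a)$ is a positive multiple of $\xi_a$. We apply \eqref{force} with $b=e_a(0)$, noting that $\|h_a-b\|_\infty\le C\mu_{j+1}$ by \eqref{sizes}, \eqref{desc} and \eqref{ext}. This gives
\[
m_0\,c(h_a)=\int\zeta_a\nabla W\,dy-\int g_0\nabla e_a\,dy+O(\rho_j^\theta\mu_{j+1}).
\]
Since $\nabla W(\xi_a)=-\lambda_j\xi_a/R_j$, it follows from \eqref{desc}, \eqref{ext} and \eqref{balance} that
\[
c(h_a)\cdot\frac{\xi_a}{R_j}\le-\mu_{j+1}\lambda_j+\rho_j^{\beta+1}\lambda_{j-1}+C\rho_j^\theta\mu_{j+1}\le\mu_{j+1}\Big(-\frac{\lambda_*}4\rho_j^{\theta/2}+C\rho_j^\theta\Big).
\]
The right-hand side is negative for large $J$, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sharp}]
Fix a large $J$ and a configuration as in Lemma~\ref{fixed}, and define
\[
f(t)=\sum_{j\ge1}r_j^{-\beta-2s}f_0(r_j^\beta t).
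\]
Only the terms with $r_j^{-\beta}<t/W(6)$ contribute, and $r_j^{-2s}=(r_j^{-\beta})^{p-2}$. Hence $f$ is smooth, $f(0)=0$ and $0\le f'(t)\le C|t|^{p-2}$.

\emph{The equation.} Let $a\in\cT_j$. By \eqref{node} and \eqref{decomp}, $\gamma_a=f_0(U_a)$ on $\cA$. In $B_4$ we have $U_a\ge W(4)-C\rho_j^\theta\ge W(5)$, so $\gamma_a=1=f_0(U_a)$ there as well. Outside the balls of generation $j$ we have $f_0(r_j^\beta u)=0$ by Lemma~\ref{background}. Thus $\sum_{a\in\cT_j}g_a=r_j^{-\beta-2s}f_0(r_j^\beta u)$, and summation over $j$ gives $g=f(u)$.

\emph{Proof of (i).} If $d\ge0$, then $\sum_j\rho_j^{\theta/2}<\infty$, and multiplying the equalities in \eqref{balance} gives
\[
\#\cT_j=M_2\cdots M_j\le Cr_j^{-d}\rho_j^{-\beta-1}.
\]
If $d<0$, then $\#\cT_j=1$. In both cases, for $W(6)r_j^{-\beta}\le t<W(6)r_{j+1}^{-\beta}$, Lemma~\ref{background} yields
\[
|\{u>t\}|\le Cr_j^N\,\#\cT_j\le Cr_j^{\beta q_*}\rho_j^{-\beta-1}\le Ct^{-q_*}\rho_j^{-\beta-1-N}.
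\]
For $d<0$ the last factor is constant. For $d\ge0$ it is bounded by a power of $\log t$ for large $t$, since $j\le C\log t$. This proves (i).

As $q_*>p$, it follows that $\int gu=\int f(u)u<\infty$. The Green potentials $u_k$ of the first $k$ generations therefore satisfy $[u_k]^2\le\int gu$, and they increase to $u$. Passing to the weak limit, we see that $u\in\cH^s_0(\Omega)$ is a weak solution of \eqref{problem}. It is positive by \eqref{green}.

\emph{Proof of (ii).} The function $u$ is $s$-harmonic, hence smooth, in $\Omega\setminus\supp g$. If $\chi\in C_c^\infty(\Omega)$ equals $1$ near $\supp g$, then $\Ds((1-\chi)u)$ is bounded in $\Omega$. So $u/\delta^s$ extends continuously to $\partial\Omega$ by \eqref{holder}.

We now specify $x_*=z_*-\eps\nu(z_*)$, where $z_*\in\partial\Omega$ and $\eps>0$ is small. Since $g\ge0$ is supported in $B_{\eps/2}(x_*)$, \eqref{green} gives
\[
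\psi_u(z)\asymp\|g\|_1\,\eps^s|z-x_*|^{-N}\qquad\text{for }z\in\partial\Omega,
\]
with constants depending only on $\Omega$ and $s$. As $\nu\cdot\nu(z_*)\ge\frac12$ in a fixed neighbourhood of $z_*$,
\[
\nu(z_*)\cdot\int_{\partial\Omega}\psi_u^2\,\nu\,d\sigma\ge\|g\|_1^2\,\eps^{2s}\big(c\,\eps^{-N-1}-C\big),
\]
where $c,C>0$ again depend only on $\Omega$ and $s$. We may therefore fix $\eps$, before choosing $J$, so that this is positive.

For a constant vector field the right-hand side of \eqref{poho} vanishes, so the identity fails for $\cX\equiv\nu(z_*)$. For $\cX(x)=x-x_0$, the difference of the two sides is a nonconstant affine function of $x_0$.
\end{proof}

\begin{remark}\label{example}
Let $\Omega$ be a ball with centre $x_*$, and let $d>0$. Take $\rho_j=1/J$, $M_j=1$ and $\xi_a=z_1^j=0$, and allow only even functions $h_a$. Lemma~\ref{background} holds with $\lambda_j=0$, the map $(h_a)\mapsto(\tilde h_a)$ preserves evenness, and $c(h_a)=0$ by Lemma~\ref{reduction}. So \eqref{balance} is not needed, and the argument above produces an unbounded weak solution with
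\[
|\{u>t\}|=O(t^{-N/\beta})=o(t^{-q_*}).
\]
Corollary~\ref{power} applies to this solution.
\end{remark}

\end{document}
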